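# The Equality Case of Kollár's Inequality for Linear Representations

Claude

*Autonomous unpublished manuscript*

In [K, 18.12.1] Kollár conjectured that $\chi(X,K_X)\ge 0$ holds for every smooth complex projective variety $X$ with generically large fundamental group. For varieties of maximal Albanese dimension this follows from generic vanishing [GL]. Deng and Wang [DW], continuing [JZ], proved it whenever $\pi_1(X)$ has a big complex linear representation. They also showed that strict inequality forces $X$ to be of general type. The converse fails for the threefolds of [EL], so the question remains for which $X$ the inequality is strict.

We answer this in the generality of [DW]. By theorem 1, equality holds for $X$ exactly when it holds for the fibres of a canonical fibration, and these fibres have maximal Albanese dimension up to a finite étale covering. In particular the inequality is strict if the representation has semisimple Zariski closure. For large representations it is strict exactly when $X$ is of general type.

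Strict positivity was known for Kähler hyperbolic manifolds [G], for their weak variants [E1], [BDET], and in maximal Albanese dimension when the Albanese image is not fibred by tori [EL]. A big representation with semisimple Zariski closure was known to force general type [Z], [CCE]. The difficulty comes from harmonic maps to buildings. They give plurisubharmonic Lipschitz functions whose Levi forms live on real hypersurfaces, so the pointwise estimates behind Kähler hyperbolicity are not available. We show that there are enough of these hypersurfaces for an integrated estimate.

## 1 Statement of the results

*Notations.* Let $X$ be a smooth connected complex projective variety of dimension $n$. We write $\chi(K_X)$ for $\chi(X,K_X)$; for a point this is $1$. A homomorphism $\rho$ from $\pi_1(X)$ to a group is *finite on* an irreducible subvariety if the fundamental group of its normalization has finite image.

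By [C] and [K] there is a smooth proper morphism $X^\circ\to S^\circ$ with connected fibres, defined on a dense Zariski open subset of $X$, such that $\rho$ is finite on the fibres, and every irreducible subvariety through a very general point on which $\rho$ is finite lies in a fibre. We call these fibres the *$\rho$-fibres*. They all have the same $\chi(K)$, and their fundamental groups have the same image, a normal subgroup of $\pi_1(X)$. "Almost all fibres" refers to Lebesgue measure on $S^\circ$.

We call $\rho$ *big* if the $\rho$-fibres are points, and *large* if $\rho$ is finite on no subvariety of positive dimension. If $\rho:\pi_1(X)\to GL_N(\mathbb C)$ has Zariski closure $G$ with solvable radical $R$, let $\bar\rho:\pi_1(X)\to G/R$ be the induced homomorphism.

**Theorem 1.** *Let $\rho:\pi_1(X)\to GL_N(\mathbb C)$ be big and let $F$ be a $\bar\rho$-fibre. Then*
$$\chi(K_X)>0\iff \chi(K_F)>0 .$$
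*Otherwise both numbers are zero.*

For general $F$, a finite étale covering of $F$ has maximal Albanese dimension [Br, §3].

**Corollary 1.** *Suppose $\rho$ is big and its image has no infinite abelian normal subgroup, as is the case if $G$ is semisimple. Then $\chi(K_X)>0$, and the universal covering of $X$ carries a nonzero $L^2$ holomorphic $n$-form.*

**Theorem 2.** *If $\pi_1(X)$ has a large complex linear representation, the following are equivalent:*

a) *$X$ is of general type.*

b) *$\chi(K_X)>0$.*

c) *The universal covering of $X$ carries a nonzero $L^2$ holomorphic $n$-form.*

The new implication is a) $\Rightarrow$ b). By the examples of [EL], "large" cannot be replaced by "big".

**Corollary 2.** *Suppose $X$ is aspherical and $\pi_1(X)$ is linear over $\mathbb C$. Then a), b), c) hold if and only if $\pi_1(X)$ has no nontrivial abelian normal subgroup.*

*Outline of the proof.* In section 2 we attach to $\bar\rho$ a fibration and a plurisubharmonic (psh) Lipschitz function $\varphi$ on a covering of $X$. Section 3 uses semisimplicity to show that the Levi form of $\varphi$ detects every direction transverse to the fibres. Section 4 turns this into a Poincaré inequality. In section 5 we extend $L^2$ canonical forms from a fibre, first with exponential growth, and then remove the growth by means of this inequality. Section 6 supplies the vanishing needed to apply Atiyah's index theorem.

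## 2 Harmonic systems

Fix a Kähler form $\omega$ on $X$ and put $dd^c=i\partial\bar\partial$. For a $(q,0)$-form $\sigma$ put $[\sigma]=i^{q^2}\sigma\wedge\bar\sigma$, so that $[\eta\wedge\sigma]=[\eta]\wedge[\sigma]$.

*$p$-adic representations.* Let $V$ be an $N$-dimensional vector space over a finite extension of $\mathbb Q_p$, on which $\pi_1(X)$ acts with connected semisimple Zariski closure. By [GS] there is an equivariant pluriharmonic map from the universal covering of $X$ to the building of this closure. We embed the building into the space of ultrametric norms on $V$. This gives norms $\|\cdot\|_x$ with $\|\gamma v\|_{\gamma x}=\|v\|_x$ and the following properties ([GS], [E2], [DYK, §1]).

* (H1) The functions $x\mapsto\log\|v\|_x$ are Lipschitz, uniformly in $v\neq0$.
* (H2) Outside a closed set of Hausdorff dimension $\le 2n-2$ every point is *regular*: on a neighbourhood, $\|\sum c_je_j\|_x=\max_j|c_j|e^{h_j(x)}$ for a basis $e_j$ of $V$ and pluriharmonic functions $h_j$.
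* (H3) There is a generically finite surjective morphism $\nu:Y\to X$, with $Y$ smooth connected projective, and there are holomorphic 1-forms $\eta_1,\dots,\eta_N$ on $Y$ which locally agree with the $\nu^*\partial h_j$ up to order.

*Systems.* A *system* $\tau=(\tau_0,\dots,\tau_l)$ consists of the monodromy $\tau_0$ of a polarized complex variation of Hodge structure, together with $p$-adic representations $\tau_1,\dots,\tau_l$ equipped with norms as above. We use one $Y$ for all of them. For $\tau_0$ let $\|\cdot\|_x$ be the Hodge norm on flat sections and $\theta$ the Higgs field. Put
$$\beta= i\,\mathrm{tr}(\theta\wedge\theta^*)+\sum[\partial h_j],$$
where the sum runs over all $j$ and all of $\tau_1,\dots,\tau_l$. This is a bounded semipositive $(1,1)$-form on $X$, smooth on a dense Zariski open set.

Let $\tilde X\to X$ be any connected Galois covering through whose group $\tau$ factors. For $0\ne v\in\Lambda^rV$ put $\varphi_v(x)=\log\|v\|_x$, using the induced norm. In the $p$-adic case, near a regular point,
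$$\varphi_v=\max_{|I|=r}\Big(\log|c_I|+\sum_{j\in I}h_j\Big),\qquad v=\sum c_Ie_I. \tag{1}$$
So $\varphi_v$ is psh on the regular set. It is Lipschitz and the complement has zero $(2n-1)$-dimensional measure, so it is psh on $\tilde X$.

For a basis $v_1,\dots,v_N$ the sum $\sum_{r=1}^N\varphi_{v_1\wedge\dots\wedge v_r}$ depends, up to a constant, only on the associated flag. Choose a flag for each of $\tau_0,\dots,\tau_l$, denote this choice by $\xi$, and let $\varphi_\xi$ be the total sum. Then $\varphi_\xi\circ\gamma-\varphi_{\gamma^{-1}\xi}$ is constant for each deck transformation $\gamma$. The next lemma is a form of the hyperbolicity of period maps (compare [E1]).

**Lemma 1.** *The function $\varphi_\xi$ is Lipschitz and psh. There are constants $c,C>0$ with*
$$[\partial\varphi_\xi]\le C\beta\quad\text{almost everywhere},\qquad dd^c\varphi_\xi\ge c\; i\,\mathrm{tr}(\theta\wedge\theta^*).$$

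*Proof.* By (1) only $\tau_0$ has to be considered. Restrict to a holomorphic disc and write $\theta=A\,dz$. For the metric connection we have $\nabla_{\bar z}A=0$, and a flat section $v$ of an exterior power satisfies $\nabla_zv=-Av$ and $\nabla_{\bar z}v=-A^*v$. At a point where $\|v\|=1$ this gives
$$\partial_z\varphi_v=-\langle Av,v\rangle,\qquad \partial_z\partial_{\bar z}\varphi_v=\|(Av)^\perp\|^2+\|(A^*v)^\perp\|^2,$$
where $\perp$ denotes the component orthogonal to $v$. In an orthonormal basis adapted to the flag, the sum of the second expressions over $r$ is at least $\sum_{a\neq b}|A_{ab}|^2$. Now $A$ is nilpotent, and a nonzero nilpotent matrix is not diagonal. By compactness the last sum is at least $c\,\mathrm{tr}(AA^*)$. $\square$

On a finite covering of a $\tau$-fibre the $\varphi_v$ are single valued and psh, hence constant. So all norms are constant along the connected lifts of $\tau$-fibres, and $\beta$ vanishes on these fibres. We call the system *saturated* if at a general point the kernel of $\beta$ is exactly the tangent space of the $\tau$-fibre.

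To find saturated systems we use the following theorem of Eyssidieux ([E2, prop. 5.4.6], see also [DYK, §4]). Absolutely constructible sets are defined in [S2]; their stability properties are recalled in [EKPR, §1].

* (E) Let $M$ be an absolutely constructible subset, defined over $\mathbb Q$, of the character variety $M_B(X,GL_N)$. Then there is a surjective morphism $s:X\to S$ with connected fibres onto a normal projective variety, such that every semisimple $p$-adic representation with class in $M$ is bounded on the fundamental groups of the fibres. Moreover there are finitely many such representations whose canonical currents add up to the pullback of a positive current on $S$ with continuous potentials and Kähler class.

If the Zariski closure is simple, the canonical current is a positive multiple of $\sum[\partial h_j]$, and its pullback to $Y$ is smooth. So in this case the last assertion shows that, at a general point, the common kernel of the $\partial h_j$ is the tangent space of the fibre of $s$.

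**Proposition 1.** *Let $\bar\rho$ have Zariski dense image in a connected adjoint semisimple group. Then there is a saturated system $\tau$ such that $\bar\rho$ is finite on the $\tau$-fibres.*

*Proof.* We follow the construction of Shafarevich morphisms in [E2]. Write the group as a product of simple factors $G_a$, with their split $\mathbb Q$-structures. Let $M_a\subset M_B(X,GL(\mathfrak g_a))$ be the set of irreducible classes in the image of $M_B(X,G_a)$. The reducible classes form the images of the character varieties of the proper Levi subgroups. Hence $M_a$ is absolutely constructible, defined over $\mathbb Q$, and stable under Simpson's action of $\mathbb C^*$. It contains the adjoint representation of the $a$-th component of $\bar\rho$.

A subgroup of $G_a$ acting irreducibly on $\mathfrak g_a$ is finite or Zariski dense. Apply (E) to each $M_a$, and let $\tau_1,\dots,\tau_l$ be the resulting representations with infinite image. Let $Z$ be a general fibre of the Stein factorization of the product of the morphisms $s$. The image of $\pi_1(Z)$ is normal in $\pi_1(X)$ and independent of $Z$. So the members of $M_a$ have semisimple restrictions to $Z$.

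For $\gamma\in\pi_1(Z)$, the trace of $\gamma$ is an algebraic integer at each $\overline{\mathbb Q}$-point of $M_a$, by (E). Its image is a constructible subset of the affine line and is therefore finite. So $M_a$ has only finitely many restrictions to $Z$. They have integral traces and are permuted by $\mathrm{Aut}(\mathbb C)$. Let $W$ be their direct sum, taken over all $a$. It is semisimple with traces in $\mathbb Z$. The trace form is nondegenerate on the algebra spanned by the monodromy group of $W$, so this group is discrete.

For each summand of $W$ choose a member $\sigma\in M_a$ that restricts to it. By continuity the restriction of $t\cdot\sigma$ is independent of $t\in\mathbb C^*$. By [S1] the limit for $t\to0$ exists and underlies a polarized variation of Hodge structure. Let $\tau_0$ be the sum of these limits. Then $\tau_0|_Z=W$.

The period map of $W$ goes from $Z$ to the quotient of a period domain by a discrete group. Let $E$ be a component of a general fibre. At a general point its tangent space is the kernel of $\beta$. The monodromy of $W$ on $E$ is discrete and unitary, hence finite. After embedding the $p$-adic fields into $\mathbb C$, the restrictions to $Z$ of $\tau_1,\dots,\tau_l$ and of the components of $\bar\rho$ are summands of $W$. So $\tau$ and $\bar\rho$ are finite on $E$. Since $\beta$ vanishes on $\tau$-fibres, a very general $E$ is a $\tau$-fibre. $\square$

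## 3 Creases

Fix a system. Let $\tilde Y$ be a connected component of $Y\times_X\tilde X$. It is a Galois covering of $Y$ and maps properly onto $\tilde X$. We pull back functions and forms to $\tilde Y$ without changing notation. Let $\tilde Y^\circ$ be the open set of points at which $\nu$ is étale and which lie over regular points. Its complement has Hausdorff dimension $\le 2n-2$.

Consider one of $\tau_1,\dots,\tau_l$ and put $\eta_I=\sum_{j\in I}\eta_j$. Suppose that on an open set $U\subset\tilde Y^\circ$ we have $\varphi_v=\max(g,g')$, where $g,g'$ are pluriharmonic, $\partial g=\eta_I$, $\partial g'=\eta_J$, and $u=\eta_I-\eta_J$ has no zero on $U$. A nonempty relatively compact open piece $H$ of the hypersurface $\{g=g'\}\subset U$ is called a *crease* of $\varphi_v$, of *type* $u$. If $\mu_H$ is its area measure, then for some $c>0$
$$dd^c\varphi_v\ \ge\ c\,[u]\,\mu_H. \tag{2}$$

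**Lemma 2.** *Let $v_1,\dots,v_N$ be any basis of $V$. At a general point of $Y$, the types of the creases of the functions $\varphi_{v_1\wedge\dots\wedge v_r}$, $1\le r\le N$, span the same space of covectors as $\eta_1,\dots,\eta_N$.*

*Proof.* Let $\alpha$ be a nonzero wedge product of types with the maximal number $q$ of factors; put $\alpha=1$ if there are no creases. Then $u\wedge\alpha=0$ for every type $u$. We have to show $\eta_j\wedge\alpha=0$ for all $j$, and we may assume $q<n$. Fix $v=v_1\wedge\dots\wedge v_r$.

Step 1) *There is a holomorphic form $\zeta$ on $Y$ with $\partial\varphi_v\wedge\alpha=\zeta$ almost everywhere.*

Locally on $\tilde Y^\circ$, the function $\varphi_v$ is the maximum of finitely many distinct pluriharmonic functions $g_a$. Remove the zeros of those $\partial(g_a-g_b)$ that do not vanish identically. Then each set $\{g_a=g_b\}$ with $a\ne b$ is empty or a smooth real analytic hypersurface. Remove also the points where two of these meet without coinciding as germs. The removed set has dimension $\le2n-2$.

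Through a remaining point passes at most one germ of a hypersurface, and on each of its sides $\varphi_v$ equals a single $g_a$. So either $\varphi_v$ is pluriharmonic near the point, or the point lies on a crease.

The points with one of these two properties form an open subset of $\tilde Y$. Its complement has dimension $\le 2n-2$, so it is connected and of full measure. On it, $\partial\varphi_v\wedge\alpha$ locally equals one of the holomorphic forms $\eta_I\wedge\alpha$, and it equals the same one on both sides of a crease. The claim follows.

Step 2) *We have $\zeta=0$.*

Let $O$ be the orbit of $v$ under $\pi_1(Y)$. The forms $\alpha$ and $\zeta$ are invariant, so $\partial\varphi_w\wedge\alpha=\zeta$ for all $w\in O$. Let $W$ be the span of $O$, let $m=\dim W$, and choose a generator $\delta$ of $\Lambda^mW$. The image of $\pi_1(Y)$ has finite index in $\pi_1(X)$, so its Zariski closure is still connected and semisimple. Hence $\pi_1(Y)$ fixes $\delta$. Put
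$$D=\inf\Big(\sum_{a=1}^m\varphi_{w_a}-\log\Big|\frac{w_1\wedge\dots\wedge w_m}{\delta}\Big|\Big),$$
where the infimum runs over the countably many bases of $W$ contained in $O$.

The functions under the infimum are uniformly Lipschitz and bounded below by $\log\|\delta\|$. They are permuted by $\pi_1(Y)$. So $D$ is a Lipschitz function on the compact manifold $Y$. Each of these functions $f$ satisfies $\partial f\wedge\alpha=m\zeta$ almost everywhere. This property passes to finite minima and to locally uniform limits, so it holds for $D$. For a Kähler form $\omega_Y$, Stokes' theorem now gives
$$m\int_Y\zeta\wedge\bar\zeta\wedge\omega_Y^{n-q-1}=\int_Yd\big(D\,\alpha\wedge\bar\zeta\wedge\omega_Y^{n-q-1}\big)=0 .$$
Hence $\zeta=0$.

Step 3) Let $y\in\tilde Y^\circ$ be a point at which all the $\varphi_{v_1\wedge\dots\wedge v_r}$ are differentiable and satisfy $\partial\varphi_{v_1\wedge\dots\wedge v_r}\wedge\alpha=0$. Almost every point qualifies.

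Use the basis $e_j$ of (H2). Choose a coordinate $j_1$ of $v_1$ that realizes $\|v_1\|_y$, and clear this coordinate in $v_2,\dots,v_N$ by subtracting multiples of $v_1$. Repeat with $v_2$, and so on. The wedge products do not change.

For $I_r=\{j_1,\dots,j_r\}$ the corresponding term in (1) equals $\sum_{a\le r}\log\|v_a\|_y$. This is an upper bound for $\varphi_{v_1\wedge\dots\wedge v_r}(y)$, so this term attains the maximum at $y$. Therefore $\partial\varphi_{v_1\wedge\dots\wedge v_r}=\eta_{I_r}$ at $y$. Taking successive differences gives $\eta_j\wedge\alpha=0$ at $y$ for all $j$. $\square$

**Remark.** By the ultrametric inequality, $\varphi_{v'}=\varphi_v$ holds on a given compact set if $v'$ is close to $v$. So creases persist when the flag moves slightly. Flag varieties over $p$-adic fields are compact. Hence there is a *finite* list of pairs $(H_b,u_b)$ with the following property. For each $\xi$ there is a set $J(\xi)$ of indices such that the $H_b$, $b\in J(\xi)$, are creases of type $u_b$ of summands of $\varphi_\xi$, and these $u_b$ generically span the same space as all the forms $\eta_j$ of the system.

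## 4 A Poincaré inequality

Fix $\xi$ and put $\varphi=\varphi_\xi$. Let $\|\cdot\|_\psi$ be the $L^2$-norm on $\tilde X$ with weight $e^{-\psi}$.

**Lemma 3.** *For every $L$ there is a constant $C$ such that*
$$\int_{\tilde X}\beta\wedge[\sigma]\,e^{-\psi}\ \le\ C\Big(\|\bar\partial\sigma\|_\psi^2+\int_{\tilde X}dd^c\varphi\wedge[\sigma]\,e^{-\psi}\Big)$$
*for all $L$-Lipschitz functions $\psi$ and all smooth compactly supported $(n-1,0)$-forms $\sigma$ on $\tilde X$.*

*Proof.* The Hodge theoretic part of $\beta$ is handled by lemma 1. For the other part we have to estimate the $n$-forms $s_j=\eta_j\wedge\sigma$ on $\tilde Y$. Choose open sets $U\Subset U'\Subset\tilde Y$ such that the translates of $U$ cover $\tilde Y$, and $U'$ is connected and contains the closures of all $H_b$.

Step 1) *For each of the finitely many sets $J=J(\xi')$ and each $\varepsilon>0$ there is a constant $C_\varepsilon$ with*
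$$\sum_j\|s_j\|^2_U\le\varepsilon\sum_j\|s_j\|^2_{U'}+C_\varepsilon\Big(\sum_j\|\bar\partial s_j\|^2_{U'}+\sum_{b\in J}\int_{H_b}|u_b\wedge\sigma|^2\Big) \tag{3}$$
*for all smooth $(n-1,0)$-forms $\sigma$ on $\tilde Y$.*

Otherwise there is a sequence of forms with $\sum\|s_j\|^2_{U'}=1$ and $\sum\|s_j\|_U^2\ge\varepsilon$, along which the bracket tends to zero. The $s_j$ are sections of a line bundle, so they are bounded in $W^{1,2}_{loc}(U')$ by ellipticity of $\bar\partial$. Along a subsequence they converge in $L^2_{loc}(U')$, and their traces converge in $L^2(H_b)$. The limits $s_j^\infty$ are holomorphic and not all zero.

Each $u_b\wedge\sigma$ is a constant linear combination of the $s_j$. For $b\in J$ its limit is holomorphic and vanishes on a real hypersurface, hence on $U'$. On a dense Zariski open subset of $Y$, each $\eta_j$ is a combination of the $u_b$, $b\in J$, with holomorphic coefficients. So all $s_j^\infty$ vanish, a contradiction.

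Step 2) Let $\sigma$ be as in the lemma and fix $y_0\in U$. For each deck transformation $\gamma$ of $\tilde Y$, apply (3) to $\gamma^*\sigma$ with $J=J(\gamma^{-1}\xi)$. Multiply by $e^{-\psi(\gamma y_0)}$ and sum over $\gamma$.

The translates of $U'$ cover with bounded multiplicity, and the oscillation of $\psi$ on them is bounded in terms of $L$. So for small $\varepsilon$, depending only on $L$, the first term on the right is absorbed by the left side. What remains on the left dominates a multiple of $\int_{\tilde X}\sum[\partial h_j]\wedge[\sigma]e^{-\psi}$. By (2), the crease terms are bounded by a multiple of $\int_{\tilde X} dd^c\varphi\wedge[\sigma]e^{-\psi}$.

Finally, $\bar\partial s_j$ is almost everywhere the pullback of the $(n,1)$-form $-\partial h_j\wedge\bar\partial\sigma$, and $\partial h_j$ is bounded by (H1). For $(n,1)$-forms $\alpha$ we have
$$|\nu^*\alpha|^2dV_Y\le C\,\nu^*(|\alpha|^2dV_X),$$
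since the $L^2$ density of an $n$-form is independent of the metric and $d\nu$ is bounded. So the remaining terms are bounded by a multiple of $\|\bar\partial\sigma\|^2_\psi$. $\square$

## 5 Extension from the fibres

The change of weights in the next proof is modelled on an argument of Berndtsson and Charpentier [BC]. Lemma 3 replaces their pointwise hypothesis.

**Lemma 4.** *Let $\Phi$ be a Lipschitz function on $\tilde X$ such that $\Phi-\varphi$ is psh and $[\partial\Phi]\le C\beta$ almost everywhere. Let $A_t$ be the space of holomorphic $n$-forms $s$ with $\|s\|_{t\Phi}<\infty$. If $A_T\neq0$ for some $T>0$, then $A_0\ne0$.*

*Proof.* Let $0<t\le T$ and $\psi=t\Phi$. All norms and adjoints refer to $\psi$. Constants may depend on $T$, but not on $t$.

Step 1) Every $(n,1)$-form is $\alpha=\sigma\wedge\omega$ for a unique $(n-1,0)$-form $\sigma$. For smooth $\alpha$ with compact support, Siu's form of the Bochner–Kodaira identity (see [Be]) reads
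$$\|\bar\partial^*\alpha\|^2+\|\bar\partial\alpha\|^2=\|\bar\partial\sigma\|^2+\int dd^c\psi\wedge[\sigma]\,e^{-\psi}.$$
After an integration by parts only first derivatives of $\psi$ occur. So by approximation the identity holds for our Lipschitz psh weight. Since $dd^c\psi\ge t\,dd^c\varphi$, lemma 3 gives
$$c\,t\int\beta\wedge[\sigma]e^{-\psi}\le\|\bar\partial^*\alpha\|^2+\|\bar\partial\alpha\|^2 . \tag{4}$$
The metric is complete and $\beta$ is bounded, so (4) extends to all $\alpha$ in the domains of both $\bar\partial$ and $\bar\partial^*$.

Step 2) Let $0\neq s\in A_t$ and $0<\delta\le t/2$. For $R>0$ put $b=\delta\max(-R,\min(\Phi,R))$. Let $P$ be the orthogonal projection onto $A_t$. Since $b$ is bounded, $h\mapsto P(e^bh)$ is a positive invertible operator on $A_t$. So there is $h_R\in A_t$ such that $g_R=e^bh_R$ satisfies $Pg_R=s$.

We have $\bar\partial g_R=\bar\partial b\wedge g_R$ and $[\partial b]\le C\delta^2\beta$. For $\bar\partial$-closed $\alpha$ in the domain of $\bar\partial^*$, (4) therefore gives
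$$|\langle g_R,\bar\partial^*\alpha\rangle|\le\|g_R\|\,\|\partial b\wedge\sigma\|\le C_1\,\delta\,t^{-1/2}\,\|g_R\|\,\|\bar\partial^*\alpha\| .$$
These forms $\bar\partial^*\alpha$ are dense in $A_t^\perp$. Hence $\|g_R-s\|\le C_1\delta t^{-1/2}\|g_R\|$. If $2\delta\le\sqrt t/C_1$, we obtain $\|g_R\|\le2\|s\|$.

Step 3) For $R\to\infty$ a subsequence of the $h_R$ converges locally uniformly to a holomorphic form $h$. By Fatou's lemma $h\in A_{t-2\delta}$. The $g_R$ converge weakly to $e^{\delta\Phi}h$, and $\langle g_R,s\rangle=\|s\|^2$. So $h\neq0$.

Thus $A_t\ne0$ implies $A_{t'}\neq0$ for $t'=\max(0,\,t-\sqrt t/C_1)$. Starting from $T$, this iteration reaches $0$ after finitely many steps. $\square$

From now on the system is saturated. Let $X^\circ\to S^\circ$ be the fibration by $\tau$-fibres and $m=\dim S^\circ$. For a $\tau$-fibre $E$, let $\tilde E$ be a connected component of its preimage in $\tilde X$.

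**Proposition 2.** *For almost all $E$ the following holds. If $\tilde E$ carries a nonzero $L^2$ holomorphic form of top degree, then so does $\tilde X$.*

If $E$ is a point, the hypothesis is satisfied by the constant $1$.

*Proof.* We may assume $m>0$. For almost all $E$ there is a point $x_0\in\tilde E$ which is regular for $\tau_1,\dots,\tau_l$ and at which $\ker\beta=T_{x_0}\tilde E$. Choose a small ball $B\subset S^\circ$ with coordinates $z$, centred at the image of $E$. Let $\Omega\supset \tilde E$ be a connected component of the preimage of $B$ in $\tilde X$. The fibres of $z$ on $\Omega$ are connected.

Step 1) For each $\tau_a$, $a\geq 1$, let $e_{a,j}$ be the basis of (H2) at $x_0$. Put
$$\Phi=\varphi+\sum_{a=1}^l\log\Big(1+\sum_j\|e_{a,j}\|^2\Big).$$
This function satisfies the hypotheses of lemma 4. The function $\log(1+\sum e^{2h_j})$ has positive definite Hessian in the variables $h_j$. Together with lemma 1 this gives $dd^c\Phi\ge c\beta\ge c'\,dd^c|z|^2$ near $x_0$.

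On $\Omega$ the function $\Phi$ depends only on $z$. So after shrinking $B$, it is bounded on $\Omega$ and satisfies $dd^c\Phi\ge c'\,dd^c|z|^2$ there.

Step 2) Remove the preimage of an ample divisor of $X$ that does not contain $E$. Then $\tilde X$ and $\Omega$ become coverings of Stein manifolds, hence Stein. Holomorphic $n$-forms that are locally $L^2$ extend across the removed divisor.

Let $s_E$ be the given form on $\tilde E$. The extension theorem of Ohsawa and Takegoshi for Stein manifolds [O], applied to the bounded functions $z_1,\dots,z_m$, gives an $L^2$ holomorphic $n$-form $s_0$ on $\Omega$ which equals $s_E\wedge dz_1\wedge\dots\wedge dz_m$ along $\tilde E$.

Step 3) Let $\kappa\ge0$ be a cut-off function on $B$ which equals $1$ near $0$. View it as a function on $\Omega$ and extend it by zero to $\tilde X$. For large $T$ the weight
$$\psi=T\Phi+m\,\kappa\log|z|^2$$
is psh and satisfies $dd^c\psi\ge dd^c|z|^2$ on $\Omega$. On the support of $\bar\partial\kappa$ it is bounded, and $[\partial\kappa]\le C\,dd^c|z|^2$.

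By Hörmander's theorem in the form of [D], there is $w$ with $\bar\partial w=\bar\partial\kappa\wedge s_0$ and $\|w\|_\psi<\infty$. Near $\tilde E$ the form $w$ is holomorphic, and it vanishes on $\tilde E$ because $|z|^{-2m}$ is not integrable. So $\kappa s_0-w$ is a nonzero element of $A_T$, and lemma 4 applies. $\square$

## 6 Vanishing

The two lemmas of this section are variants of results in [JZ] and [DW]. We include proofs because we need coverings other than the universal one.

**Lemma 5.** *If $\tilde X$ carries a nonzero $L^2$ holomorphic $q$-form $\sigma$, then $q\ge m$, and for almost all $E$ the covering $\tilde E$ carries a nonzero $L^2$ holomorphic $(q-m)$-form.*

*Proof.* Suppose first $q<n$. The form $\sigma$ is closed, since $\tilde X$ is complete Kähler. Choose cut-off functions $\kappa_R\uparrow1$ with $|d\kappa_R|\le1/R$. As in [G], Stokes' theorem and the bound on $d\varphi$ give
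$$\int\kappa_R\,dd^c\varphi\wedge[\sigma]\wedge\omega^{n-q-1}=O(1/R).$$
So the positive measure $dd^c\varphi\wedge[\sigma]\wedge\omega^{n-q-1}$ is zero. Lemma 1 gives $\theta\wedge\sigma=0$. By (2), $u_b\wedge\sigma$ vanishes on $H_b$ for $b\in J(\xi)$, hence on all of $\tilde Y$. So $\eta_j\wedge\sigma=0$ for all $j$. Since the system is saturated, $dz_a\wedge\sigma=0$ for local coordinates $z_a$ on $S^\circ$. For $q=n$ this is trivially true.

Hence $\sigma=dz_1\wedge\dots\wedge dz_m\wedge\sigma'$ for a nonzero relative holomorphic form $\sigma'$. Fubini's theorem finishes the proof. $\square$

**Lemma 6.** *Let $Z$ be smooth connected projective of dimension $d$. Let $\pi_1(Z)\to\Lambda$ be a big surjection onto a residually finite, virtually solvable group. Then the associated covering $\tilde Z$ carries no nonzero $L^2$ holomorphic $q$-form for $q<d$.*

*Proof by induction on $d$.* Let $d>0$. Then $\Lambda$ is infinite, finitely generated and virtually solvable. After replacing $Z$ by a finite covering, we may therefore assume that there is a surjection $\Lambda\to\mathbb Z$. The unitary characters of $\mathbb Z$ form a circle $T\subset\mathrm{Pic}^0(Z)$. Let $B$ be its Zariski closure, and let $a:Z\to B^\vee$ be the induced nonconstant morphism. Let $\eta$ be the pullback of a holomorphic 1-form on $B^\vee$, so that $\bar\eta\in T_0B$.

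Step 1) Let $Z'\to Z$ correspond to a normal subgroup $\Lambda'\subset\Lambda$ of finite index. For $L$ in a dense Zariski open subset of $B$ the dimensions of the groups $H^j(Z',L)$ are constant. For such $L$ the cup product with $\bar\eta$ vanishes on $H^q(Z',L)$, by the deformation theory of [GL]. By conjugation, $\eta\wedge$ vanishes on $H^0(Z',\Omega^q\otimes L)$ for all but finitely many $L\in T$.

The map $\Lambda'\to\mathbb Z$ defines cyclic coverings of $Z'$ of every degree. On each of them the space of holomorphic $q$-forms is a direct sum of spaces $H^0(Z',\Omega^q\otimes L)$, for distinct $L\in T$. So the rank of $\eta\wedge$ stays bounded as the degree grows.

Consequently there is a tower of finite Galois coverings $Z_k\to Z$, given by decreasing subgroups of $\Lambda$ with trivial intersection, such that
$$\mathrm{rank}\big(\eta\wedge\ \text{on}\ H^0(Z_k,\Omega^q)\big)\big/\deg(Z_k/Z)\longrightarrow0. \tag{5}$$

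Step 2) Let $P_k(x)$ and $P(x)$ be the values on the diagonal of the kernels of the orthogonal projections onto harmonic $q$-forms on $Z_k$ and $\tilde Z$. They descend to uniformly bounded semipositive endomorphisms of the bundle of $q$-forms on $Z$.

Arbitrarily large balls of $\tilde Z$ embed into $Z_k$, so a normal families argument gives $\limsup P_k(x)\le P(x)$ as quadratic forms. Lück's approximation theorem [L] says $\int_Z\mathrm{tr}P_k\to\int_Z\mathrm{tr}P$. Let $A$ be a continuous Hermitian endomorphism with $0\le A\le1$. Fatou's lemma, applied to $A$ and to $1-A$, gives
$$\int_Z\mathrm{tr}(AP_k)\longrightarrow\int_Z\mathrm{tr}(AP).$$
Take $\langle A\sigma,\sigma\rangle$ proportional to $|\eta\wedge\sigma^{q,0}|^2$. By (5) the left side tends to zero. So $\eta\wedge\sigma=0$ for every $L^2$ holomorphic $q$-form $\sigma$ on $\tilde Z$.

Step 3) This holds for all $\eta$. Put $e=\dim a(Z)>0$. As in lemma 5, a nonzero $\sigma$ gives nonzero $L^2$ holomorphic forms of degree $q-e$ on the induced coverings of almost all fibres of the Stein factorization of $a$. These fibres have dimension $d-e$, and almost all of them satisfy the hypotheses of the lemma. This contradicts the induction assumption. $\square$

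## 7 Proof of the theorems

**Proposition 3.** *Let $\tau$ be a saturated system on $X$ with $\tau$-fibre $E$. Let $\rho$ be a big linear representation of $\pi_1(X)$ such that $\rho(\pi_1(E))$ is virtually solvable. Then $\chi(K_X)$ and $\chi(K_E)$ are both positive or both zero.*

*Proof.* Let $\tilde X$ be the covering whose group is the image of $(\rho,\tau)$. This group is a finitely generated subgroup of a product of linear groups, hence residually finite. For almost all $E$, lemma 6 applies to $\tilde E\to E$. So $\tilde E$ has no nonzero $L^2$ holomorphic forms below the top degree. By lemma 5 the same holds for $\tilde X$.

By Atiyah's index theorem [A], Hodge symmetry and Serre duality, $\chi(K_X)$ is therefore the von Neumann dimension of the space of $L^2$ holomorphic $n$-forms on $\tilde X$. The corresponding statement holds for $E$ and $\tilde E$. By proposition 2 and lemma 5, one of these two spaces is nonzero if and only if the other is. $\square$

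*Proof of theorem 1.* A finite étale covering multiplies $\chi(K_X)$ and $\chi(K_F)$ by positive integers. So we may assume that $G$ is connected. Replacing $G/R$ by its adjoint group does not change $F$.

Choose $\tau$ as in proposition 1 and let $E$ be a $\tau$-fibre. Since $\bar\rho$ is finite on $E$, the group $\rho(\pi_1(E))$ is virtually solvable. So proposition 3 applies to $X$ and $E$.

Now restrict the system to $F$, for almost every $F$. The restricted maps to the buildings are pluriharmonic. The image of $\pi_1(F)$ is normal in $\pi_1(X)$, and $\tau_1,\dots,\tau_l$ have simple adjoint Zariski closures. So their restrictions have the same closures or are trivial, and we get a system on $F$. The $\tau$-fibre through a very general point of $F$ lies in $F$. Hence the restricted system is saturated, with the same fibres $E$. The restriction of $\rho$ to $F$ is big, so proposition 3 also applies to $F$ and $E$. The two applications together prove the theorem. $\square$

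*Proof of corollary 1.* Let $\Gamma$ be the image of $\rho$. By Selberg's lemma it has a torsion free normal subgroup $\Gamma'$ of finite index. If $\Gamma'\cap R$ were nontrivial, the last nontrivial term of its derived series would be an infinite abelian normal subgroup of $\Gamma$. So $\Gamma\cap R$ is finite, $\bar\rho$ is big, and $F$ is a point. Theorem 1 gives $\chi(K_X)>0$. The assertion on the universal covering follows from [DW, theorem A], or directly from proposition 2. $\square$

For theorem 2 we need one more lemma, which combines known results.

**Lemma 7.** *Let $Z$ be a smooth projective variety of general type with a finite morphism $a$ to an abelian variety. Then $\chi(K_Z)>0$.*

*Proof.* Let $d=\dim Z>0$. By [GL] we have $\chi(K_Z)\geq0$; suppose it is zero. The sheaf $a_*K_Z$ becomes globally generated after pullback by an isogeny ([CJ], [LPS]). Since $a$ is finite, after passing to a finite étale covering we may assume that $K_Z$ is globally generated.

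By generic vanishing, $H^0(Z,K_Z\otimes L)=0$ for general $L\in\mathrm{Pic}^0(Z)$. By [EL, theorem 1.2], the cup product with a general class $\bar\eta\in H^1(Z,\mathcal O_Z)$ is then injective on $H^0(Z,K_Z)$. By Serre duality and conjugation,
$$H^0(Z,K_Z)=\eta\wedge H^0(Z,\Omega_Z^{d-1}).$$
So the holomorphic 1-form $\eta$ has no zero. By [PS] this is impossible on a variety of general type. $\square$

*Proof of theorem 2.* The equivalence of b) and c) and the implication b) $\Rightarrow$ a) follow from [DW, theorem A] and [A]. Assume a) and let $F$ be a general $\bar\rho$-fibre. If $F$ is a point, theorem 1 gives b). Otherwise $F$ is of general type, because $K_F=K_X|_F$ is big. The restriction of $\rho$ to $F$ is large and virtually solvable. By [Br, §3], a finite étale covering of $F$ therefore admits a finite morphism to an abelian variety. Lemma 7 gives $\chi(K_F)>0$, and theorem 1 gives b). $\square$

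*Proof of corollary 2.* The group $\pi_1(X)$ is torsion free. A faithful representation is large, since the contractible Kähler manifold covering $X$ contains no compact subvariety of positive dimension. If there is no nontrivial abelian normal subgroup, corollary 1 gives b). If there is one, it is infinite, and all $L^2$-Betti numbers of $X$ vanish by [CG]. Then c) fails. $\square$
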